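\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\pspace}{\mathbf{PSPACE}}
\newcommand{\exptime}{\mathbf{EXPTIME}}
\newcommand{\expspace}{\mathbf{EXPSPACE}}
\newcommand{\post}{\mathsf{post}}
\newcommand{\nxt}{\mathsf{next}}
\newcommand{\pre}{\mathsf{pre}}
\newcommand{\type}{\mathsf{type}}
\newcommand{\prof}{\mathsf{prof}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\ess}{\mathsf{ess}}
\newcommand{\tr}{\mathsf{tr}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\U}{\mathbin{\mathsf{U}}}

\title{Cutpoint Problems for One-Level Hierarchical\\
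Probabilistic Automata are PSPACE-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
One-level hierarchical probabilistic automata (1-HPAs) form one of the
few classes of probabilistic automata that recognize non-regular
languages and still have a decidable emptiness problem for rational
cutpoints. Since 2015 this problem has been known to be $\pspace$-hard
and to lie in $\exptime$. We close the gap. First, we prove that
emptiness and universality are $\pspace$-complete, for strict and
non-strict cutpoints, on finite and on infinite words. The upper bound
holds even if the accepting runs are described by a nondeterministic
B\"uchi automaton. Next, we show that the supremum of the acceptance
probabilities can be computed exactly in polynomial space, although it
may have exponentially many digits, and that polynomial space suffices
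to decide whether it is attained. Finally, we show that the cutpoint
problems become $\expspace$-complete when the accepting runs are
described in linear temporal logic.
\end{abstract}

\section{Introduction}

A probabilistic automaton~\cite{Rab63,Paz71} models a finite-state
system that reacts randomly to inputs from an environment. The basic
verification question for such a system asks whether some input is
accepted with probability greater than a given rational number, the
\emph{cutpoint}. This \emph{emptiness problem} is
undecidable~\cite{Paz71}, and much work has gone into finding
restrictions under which it can be solved.

One such restriction is hierarchy~\cite{CSV11}. In a $k$-level
hierarchical probabilistic automaton ($k$-HPA) the states lie on levels
$0,\ldots,k$. Transitions never descend, and from a given state on a
given letter at most one transition stays on the same level. For $k\geq2$
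it is still undecidable to compare the supremum of the acceptance
probabilities with a rational number~\cite{CSV17}. The remaining case,
$k=1$, describes systems that can fail once. Such a system follows a
deterministic normal behavior, fails at each step with a probability that
depends on the state and the input, and is deterministic again
afterwards.

Chadha, Sistla, Viswanathan and Ben~\cite{CSVB15} showed that 1-HPAs
recognize non-regular languages with cutpoint $\frac12$, and that their
emptiness and universality problems are nevertheless decidable. They
placed these problems in $\exptime$ and proved them $\pspace$-hard. The
supremum of the acceptance probabilities, called the \emph{value}, was
later shown to be computable in exponential time~\cite{CSV17}. To our
knowledge the gap between $\pspace$ and $\exptime$ has remained open.
This paper determines the exact complexity. Our results are the
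following.
\begin{enumerate}[(A)]
\item Emptiness and universality of 1-HPAs are $\pspace$-complete. This
  holds for strict and non-strict cutpoints, on finite words and on
  infinite words with B\"uchi, parity, Rabin, Streett or Muller
  acceptance.
\item The problems remain in $\pspace$ if the set of accepting runs is
  given by a nondeterministic B\"uchi automaton, or is the complement
  of such a set.
\item In all these cases the value can be computed exactly in polynomial
  space, and polynomial space suffices to decide whether some word
  attains it.
\item If the set of accepting runs is given by a formula of linear
  temporal logic (LTL), then emptiness and universality are
  $\expspace$-complete. Hardness holds for automata with three states.
\end{enumerate}
The lower bounds in (A) are essentially those of~\cite{CSVB15}; our
contribution there is the upper bound. For (B) and (D), determinizing the
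specification and then running an exponential-time algorithm would take
doubly and triply exponential time, respectively.

Polynomial-space algorithms for emptiness usually guess a word one letter
at a time and maintain a short summary of it. The obvious summary here
includes the probabilities accumulated so far, and these do not fit. The
value of a 1-HPA can exceed the cutpoint by a doubly exponentially small
amount (Proposition~\ref{prop:size}), so rounding them to polynomially
many bits does not settle the question either.

We avoid storing probabilities altogether. The acceptance probability of
a word is a discounted sum along a walk in an exponentially large graph,
with a discount factor that varies from edge to edge. Which walk between
two vertices is best then depends on the payoff that follows it. However,
among walks of exponential length only \emph{singly} exponentially many
are needed to cover all possible payoffs. A polynomial-length index
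therefore identifies each of them, and any digit of its coefficients can
be recomputed when it is needed.

Section~\ref{sec:prelim} contains the definitions.
Section~\ref{sec:graphs} solves discounted graphs in small space. We
prove (A), (B) and (C) in Section~\ref{sec:automata} and (D) in
Section~\ref{sec:ltl}, and we conclude in Section~\ref{sec:conc}.

\medskip\noindent{\bf Related Work.}
Hierarchical automata were introduced in~\cite{CSV11}, where the
cutpoints $0$ and $1$ were studied. The closest work is~\cite{CSVB15,CSV17}.
From it we take the idea of recording, along with the current state of
level $0$, which states of level $1$ will go on to accept. Our types
refine these \emph{witness sets}. We compute with types using the
transition profiles and Ramsey argument familiar from B\"uchi
complementation~\cite{SVW87}. Other decidable classes of probabilistic
automata arise from bounds on ambiguity~\cite{FRW22,DJL21}. A 1-HPA can
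have unboundedly many accepting runs on its inputs, so the results on
finite ambiguity do not apply to it.

The method of Section~\ref{sec:graphs} is due to Lueker, Megiddo and
Ramachandran~\cite{LMR90}. They solve systems of linear inequalities with
two variables per inequality in polylogarithmic parallel time with
quasi-polynomially many processors, and hence in polylogarithmic space.
The count of linear pieces on which the method rests goes back to
Gusfield~\cite{Gus80}, and the description of solutions by paths and
cycles to Shostak~\cite{Sho81}. We claim no novelty for that section
beyond its adaptation to our setting. We prove it in full because we need
exact solutions on a Turing machine. The parallel algorithm
of~\cite{PT87} for deterministic decision processes assumes a single
discount factor and does not suffice here.

\section{Preliminaries}\label{sec:prelim}

\noindent{\bf Words and B\"uchi automata.}
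Positions in a word $\alpha$ are numbered from $0$. We write $\alpha[i]$
for the letter at position $i$, $\alpha[i{:}j]$ for the factor at
positions $i,\ldots,j-1$, and $\alpha[i{:}]$ for the suffix that starts
at $i$. A nondeterministic B\"uchi automaton is a tuple
$\cB=(B,B_0,\Delta,B_f)$ of states, initial states, transitions and
accepting states. It \emph{accepts a word from} $b\in B$ if it has a run
on that word which starts in $b$ and visits $B_f$ infinitely often. For
$S\subseteq B$ and a letter $z$, the set of $z$-successors of states in
$S$ is $\Delta(S,z)$.

\medskip\noindent{\bf Space-bounded computation.}
A transducer has a read-only input tape, a work tape and a write-only
output tape. Only the work tape counts towards its space. In particular,
a polynomial-space transducer may produce output of exponential length.
We use three standard facts.
\begin{enumerate}[(S1)]
\item Two binary integers can be added, multiplied and compared in
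  logarithmic space.
\item Suppose that $k$ transductions are applied in succession, that each
  uses space at most $s$, and that all the strings involved have length
  at most $L$. Then the final string can be produced in space
  $O(k(s+\log L))$, by recomputing symbols of the intermediate strings on
  demand.
\item Nondeterministic polynomial space equals $\pspace$~\cite{Sav70}.
\end{enumerate}
Rational numbers are written as quotients of binary integers, not
necessarily in lowest terms.

\subsection{One-level hierarchical automata}

A probabilistic automaton over a finite alphabet $\Sigma$ is a triple
$\cA=(Q,q_s,\delta)$. Here $Q$ is a finite set of states, $q_s\in Q$ is
the initial state, and $\delta(q,a,\cdot)$ is a probability distribution
on $Q$ with rational entries for all $q\in Q$ and $a\in\Sigma$. Its
support is denoted by $\post(q,a)$.

\begin{defi}[\cite{CSV11,CSVB15}]
$\cA$ is a \emph{1-HPA} if $Q$ is partitioned into levels $Q_0$ and $Q_1$,
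with $q_s\in Q_0$, such that for every $a\in\Sigma$:
\begin{enumerate}[(1)]
\item if $q\in Q_0$, then $\post(q,a)$ contains at most one state of $Q_0$;
\item if $q\in Q_1$, then $\post(q,a)$ is a single state of $Q_1$.
\end{enumerate}
\end{defi}

On input $\alpha\in\Sigma^\omega$ the automaton produces a random run
$q_0q_1\cdots$, in which $q_0=q_s$ and $q_{i+1}$ is drawn from
$\delta(q_i,\alpha[i],\cdot)$. The \emph{trace} of the run is the word
$(q_0,\alpha[0])(q_1,\alpha[1])\cdots$ over $Q\times\Sigma$.

\medskip\noindent{\bf Specifications.}
An \emph{automaton specification} $\Phi$ is a nondeterministic B\"uchi
automaton $\cB$ over $Q\times\Sigma$ together with a sign. A
\emph{positive} specification is satisfied by the traces that $\cB$
accepts, and a \emph{negative} one by the traces that $\cB$ does not
accept. Changing the sign gives $\neg\Phi$. A B\"uchi, parity, Rabin or
explicitly listed Muller condition on $Q$ translates in polynomial time
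into a positive specification, and a Streett condition into a negative
one.

Let $\Pr_\Phi(\alpha)$ be the probability that the trace on $\alpha$
satisfies $\Phi$. For a rational $x\in[0,1]$ and
${\rhd}\in\{>,\geq\}$, put
\[
 \cL_{\rhd x}(\cA,\Phi)=\{\alpha\in\Sigma^\omega\mid{\textstyle\Pr_\Phi}(\alpha)\rhd x\},
 \qquad
 \val(\cA,\Phi)=\sup_{\alpha\in\Sigma^\omega}{\textstyle\Pr_\Phi}(\alpha).
\]
On finite words, acceptance is given by a set $F\subseteq Q$, and
$\Pr_F(\sigma)$ is the probability of being in $F$ after reading
$\sigma\in\Sigma^*$. Languages and values are defined in the same way.
The \emph{four cutpoint problems} ask, given $\cA$, the acceptance
condition and $x$, whether $\cL_{>x}$ is empty, whether $\cL_{\geq x}$ is
empty, and whether each of them is universal. Since
$\Pr_{\neg\Phi}=1-\Pr_\Phi$, we have
\begin{equation}\label{eq:dual}
\begin{aligned}
 \cL_{>x}(\cA,\Phi)=\Sigma^\omega&\iff\cL_{\geq1-x}(\cA,\neg\Phi)=\emptyset,\\
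 \cL_{\geq x}(\cA,\Phi)=\Sigma^\omega&\iff\cL_{>1-x}(\cA,\neg\Phi)=\emptyset.
\end{aligned}
\end{equation}
The same equivalences hold on finite words, with $Q\setminus F$ in the
role of $\neg\Phi$.

The next example shows what kind of numbers an algorithm has to handle.

\begin{prop}\label{prop:size}
For every $k\geq1$ there is a 1-HPA on finite words, of size polynomial
in $k$, whose value is $(k+2^{-\ell})/(k+1)$ for an integer
$\ell\geq2^k-1$.
\end{prop}
\begin{proof}
The alphabet is $\{a\}$. Level $0$ consists of $q_s$ and a final state
$q$. Level $1$ consists of a non-final sink and, for each of the first
$k$ primes $p_i$, a cycle that counts modulo $p_i$ and whose only final
state is $p_i-1$. From $q_s$, which is not final, the automaton moves
uniformly to $q$ or to state $0$ of one of the cycles. It stays in $q$
with probability $\frac12$ and otherwise moves to the sink. Thus
\[
 {\textstyle\Pr_F}(a^{1+j})=\frac{|\{i\mid j\equiv-1\bmod p_i\}|+2^{-j}}{k+1}.
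\]
This exceeds $k/(k+1)$ exactly when all $k$ congruences hold. It is
largest for the least such $j$, which is $\ell=p_1\cdots p_k-1$.
\end{proof}

\section{Discounted graphs}\label{sec:graphs}

In this section we solve the numerical problem to which 1-HPAs will be
reduced. Following~\cite{LMR90}, the solution has two parts.
\begin{itemize}
\item The optimum is realized by a short path, followed by a stop or by
  a short cycle (Lemma~\ref{lem:lasso}).
\item Quasi-polynomially many short walks suffice to find it, and they
  can be listed in polylogarithmic space (Lemmas~\ref{lem:count}
  and~\ref{lem:formula}).
\end{itemize}

\begin{defi}
A \emph{discounted graph} is a finite directed multigraph in which each
vertex $v$ has a \emph{reward} $r(v)\in\{0,1\}$ and each edge $e$ has a
function $f_e(y)=c_e+\gamma_e y$, where $c_e\geq0$, $\gamma_e>0$ and
$c_e+\gamma_e\leq1$. All $c_e$ and $\gamma_e$ are rationals, given with a
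common denominator $D$. A \emph{solution} is a real vector $(y_v)$ with
\[
 y_v\geq r(v)\ \text{ for every vertex }v,\qquad
 y_u\geq f_e(y_v)\ \text{ for every edge $e$ from $u$ to $v$}.
\]
\end{defi}

The all-ones vector is a solution, and the pointwise infimum of all
solutions is a solution. So there is a \emph{least solution} $y^*$, and
its entries lie in $[0,1]$. An edge $e$ from $u$ to $v$ is \emph{tight}
if $y^*_u=f_e(y^*_v)$, and a walk is tight if all its edges are. For a
walk $\pi=e_1\cdots e_k$ let $f_\pi=f_{e_1}\circ\cdots\circ f_{e_k}$. The
empty walk has the identity function. The slope of $f_\pi$ is the
\emph{gain} of $\pi$. Every solution satisfies $y_u\geq f_\pi(y_v)$ for
all walks $\pi$ from $u$ to $v$.

\begin{lem}\label{lem:lasso}
From every vertex $u$, a tight simple path leads to a vertex $w$ such
that either $y^*_w=r(w)$, or $w$ lies on a tight simple cycle of gain
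less than $1$.
\end{lem}
\begin{proof}
Suppose not. In the subgraph of tight edges, let $C$ be a bottom strongly
connected component reachable from $u$. Then $y^*_v>r(v)$ for all
$v\in C$. A tight edge that starts in $C$ lies on a tight simple cycle
within $C$, and hence has gain $1$.

Decrease $y^*$ by $\epsilon>0$ on $C$. For a tight edge starting in $C$,
both sides of its inequality decrease by $\epsilon$. All other
inequalities whose left side belongs to $C$ were strict, and they remain
true if $\epsilon$ is small. In the remaining inequalities the left side
is unchanged and the right side does not increase. We have found a
solution below $y^*$, a contradiction.
\end{proof}

We call an affine function a \emph{line}. A member of a finite set $E$ of
lines is \emph{essential} if it agrees with the pointwise maximum of $E$
on an interval of positive length. The set $\ess(E)$ of essential lines
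has the same pointwise maximum as $E$. As the maximum is convex, it has
exactly $|\ess(E)|$ linear pieces.

Fix a discounted graph with $N$ vertices and encoding length $m$. For
$j\geq0$ define
\[
 E^j_{uw}=\ess\{f_\pi\mid\pi\text{ is a walk from $u$ to $w$ with at most $2^j$ edges}\}.
\]
If this set is non-empty, let $M^j_{uw}$ be its pointwise maximum. This
is a strictly increasing, convex, piecewise linear function on
$\mathbb{R}$.

\begin{lem}\label{lem:count}
For all $j,u,w$ we have $|E^j_{uw}|\leq m(2N)^j$ and
\begin{equation}\label{eq:double}
 E^{j+1}_{uw}=\ess\{\ell\circ\ell'\mid\ell\in E^j_{uv}\text{ and }\ell'\in E^j_{vw}\text{ for some }v\}.
\end{equation}
\end{lem}
\begin{proof}
The walks with at most $2^{j+1}$ edges are the concatenations of two
walks with at most $2^j$ edges. All the lines are increasing, so
\[
 M^{j+1}_{uw}=\max_v\ M^j_{uv}\circ M^j_{vw},
\]
where $v$ ranges over the vertices for which both functions are defined.
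The right side is the pointwise maximum of the set in~\eqref{eq:double}.
Essential lines are determined by the maximum, which
proves~\eqref{eq:double}.

The bound on the size is clear for $j=0$. Suppose all sets $E^j_{uw}$
have at most $p$ members. A breakpoint of $M^j_{uv}\circ M^j_{vw}$ is
either a breakpoint of $M^j_{vw}$ or the unique preimage under $M^j_{vw}$
of a breakpoint of $M^j_{uv}$. So this composition has at most $2p$
pieces. Each essential line of $M^{j+1}_{uw}$ agrees with one of the at
most $N$ compositions on some interval, and so extends one of its pieces.
Hence $|E^{j+1}_{uw}|\leq2Np$.
\end{proof}

Let $J=\lceil\log_2N\rceil$. For each vertex $w$ define
\[
 K_w=\{r(w)\}\ \cup\ \Bigl\{\frac{c}{1-\gamma}\Bigm|(y\mapsto c+\gamma y)\in E^J_{ww}\text{ and }\gamma<1\Bigr\}.
\]

\begin{lem}\label{lem:formula}
For every vertex $u$,
$\ y^*_u=\max\{\ell(z)\mid w\text{ a vertex},\ \ell\in E^J_{uw},\ z\in K_w\}$.
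\end{lem}
\begin{proof}
Every line in $E^J_{uw}$ comes from a walk, so $y^*_u\geq\ell(y^*_w)$ for
all $\ell\in E^J_{uw}$. Taking $u=w$ and using $y^*_w\geq r(w)$ shows
that $y^*_w\geq z$ for all $z\in K_w$. Thus $y^*_u$ is at least the
maximum.

For the converse, take a path $\pi$ and a vertex $w$ as in
Lemma~\ref{lem:lasso}, and put $z=y^*_w$.

\smallskip\noindent{\bf Claim:} $z\in K_w$.

\smallskip\noindent{\bf Proof of the claim:}
This is clear if $z=r(w)$. Otherwise, let $\kappa$ be a tight simple
cycle at $w$ of gain less than $1$. It has at most $2^J$ edges, so
$M^J_{ww}\geq f_\kappa$. Since $f_\kappa(z)=z$ and $y^*$ is a solution,
we get $M^J_{ww}(z)=z$, and $M^J_{ww}(y)\geq f_\kappa(y)>y$ for $y<z$.
The essential line that agrees with $M^J_{ww}$ immediately to the left of
$z$ therefore fixes $z$ and has slope less than $1$. This proves the
claim.

\smallskip
Finally, $y^*_u=f_\pi(z)\leq M^J_{uw}(z)$, and $M^J_{uw}(z)=\ell(z)$ for
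some $\ell\in E^J_{uw}$.
\end{proof}

\begin{thm}\label{thm:graph}
Given a discounted graph of encoding length $m$, a deterministic
transducer can compute its least solution exactly in space $O(\log^3m)$.
\end{thm}
\begin{proof}
Let the \emph{$j$-th table} consist of the graph, the integer
$D_j=D^{2^j}$, and all the sets $E^j_{uw}$. A line of $E^j_{uw}$ has the
form $(A+Cy)/D_j$ with integers $0\leq A,C\leq D_j$, and is stored as the
pair $(A,C)$. By Lemma~\ref{lem:count}, for $j\leq J$ the table has
length $m^{O(\log m)}$.

We pass from one table to the next by two logarithmic-space
transductions. The first lists all the compositions
in~\eqref{eq:double}. The composition of $(A,C)$ with $(A',C')$ is
$(AD_j+CA',\,CC')$, over the denominator $D_j^2$. The second transduction
removes duplicates and inessential lines. A line $\ell$ is essential
exactly when it lies strictly above all other lines at some point. This
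is so exactly when
\begin{enumerate}[(1)]
\item no parallel line lies above $\ell$, and
\item each point where $\ell$ meets a line of smaller slope lies strictly
  to the left of each point where it meets a line of larger slope.
\end{enumerate}
Testing these conditions takes a constant number of pointers into the
list and comparisons of products of integers. By (S1) it can be done in
logarithmic space.

The $0$-th table is obtained from the graph by the same filtering. The
formula of Lemma~\ref{lem:formula} is evaluated from the $J$-th table in
logarithmic space, by comparing all pairs of candidate fractions. In
total we apply $O(\log m)$ logarithmic-space transductions to strings of
length $m^{O(\log m)}$. By (S2), space $O(\log m\cdot\log^2m)$ suffices.
\end{proof}

\section{Automaton specifications}\label{sec:automata}

We now turn to 1-HPAs, and establish the following.
\begin{itemize}
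\item The value is read off from the least solution of a discounted graph
  that can be written down in polynomial space (Lemmas~\ref{lem:build}
  and~\ref{lem:value}).
\item Whether the value is attained is a property of the tight edges of
  this graph (Lemma~\ref{lem:attain}).
\end{itemize}
The resulting bounds, together with those of the next section, are
collected in Figure~\ref{fig:results}.

\begin{figure}[t]
\centering\small
\begin{tabular}{|l|l|l|}
\hline
Acceptance & Emptiness ($>$, $\geq$) & Universality ($>$, $\geq$)\\
\hline
Final states, finite words & $\pspace$-complete$^{(\dagger)}$ & $\pspace$-complete$^{(\dagger)}$\\
\hline
B\"uchi or Muller condition & $\pspace$-complete$^{(\dagger)}$ & $\pspace$-complete$^{(\dagger)}$\\
\hline
Automaton specification & $\pspace$-complete & $\pspace$-complete\\
\hline
LTL formula & $\expspace$-complete & $\expspace$-complete\\
\hline
\end{tabular}
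\caption{Cutpoint problems for 1-HPAs. $^{(\dagger)}$The earlier bounds
for emptiness and universality were $\pspace$-hardness and membership in
$\exptime$~\cite{CSVB15}.}
\label{fig:results}
\end{figure}

Fix a 1-HPA $\cA$ and an automaton specification $\Phi$ with automaton
$\cB=(B,B_0,\Delta,B_f)$. We may assume that $\post(q,a)$ contains
\emph{exactly} one state of level $0$ for every $q\in Q_0$ and
$a\in\Sigma$. To arrange this, add to level $0$ a copy $\bar p$ of each
$p\in Q_1$, and let the copies move among themselves as the originals do.
Whenever $\post(q,a)\subseteq Q_1$ for some $q\in Q_0$, pick one
$p\in\post(q,a)$ and redirect its probability to $\bar p$. Let $\cB$ read
$\bar p$ as $p$. This does not change $\Pr_\Phi$.

Now every state $q$ has a unique $a$-successor on its own level. We call
it $\nxt(q,a)$ and put $\gamma(q,a)=\delta(q,a,\nxt(q,a))>0$. The
\emph{principal run} from $q$ on a finite or infinite word $\alpha$ is
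the run that follows $\nxt$, and $\tr(q,\alpha)$ is its trace. It is
\emph{sure} if all its transitions have probability $1$. Principal runs
from level $1$ are always sure.

\subsection{Types}

The \emph{type} of $\alpha\in\Sigma^\omega$ is the pair
$\type(\alpha)=(Y,Z)$ given by
\begin{align*}
 Y&=\{(q,b)\in Q\times B\mid\cB\text{ accepts }\tr(q,\alpha)\text{ from }b\},\\
 Z&=\{q\in Q\mid\text{the principal run from $q$ on $\alpha$ is sure}\}.
\end{align*}
A pair of this form is \emph{realizable} if it is the type of some word.
Types propagate backwards deterministically. Indeed,
$\type(a\alpha)=\pre_a(\type(\alpha))$, where $\pre_a(Y',Z')=(Y,Z)$ is
defined by
\begin{align*}
 (q,b)\in Y&\iff(\nxt(q,a),b')\in Y'\text{ for some }b'\in\Delta(\{b\},(q,a)),\\
 q\in Z&\iff\gamma(q,a)=1\text{ and }\nxt(q,a)\in Z'.
\end{align*}

The \emph{profile} $\prof(\sigma)$ of a non-empty finite word $\sigma$
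records the following for each $q\in Q$:
\begin{enumerate}[(1)]
\item the last state of the principal run from $q$ on $\sigma$, and
  whether that run is sure;
\item the pairs $(b,b')$ such that $\cB$ has a path from $b$ to $b'$ on
  $\tr(q,\sigma)$;
\item those of these pairs for which some such path visits $B_f$.
\end{enumerate}
Types and profiles have polynomially many bits, and $\prof(\sigma a)$ can
be computed from $\prof(\sigma)$ and $a$ in polynomial time.

\begin{lem}\label{lem:types}
\leavevmode
\begin{enumerate}[(a)]
\item The type of an infinite product $\sigma_0\sigma_1\cdots$ of
  non-empty words depends only on the sequence of profiles
  $\prof(\sigma_i)$.
\item The types of $\tau^\omega$ and $\sigma\tau^\omega$ can be computed
  from $\prof(\sigma)$ and $\prof(\tau)$ in polynomial time.
\item Realizability is decidable in polynomial space.
\end{enumerate}
\end{lem}
\begin{proof}
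(a) The profiles determine the states of a principal run at the factor
boundaries, and whether the run is sure. They also determine which
sequences of states $\cB$ can take at these boundaries, and in which
factors it can visit $B_f$ while doing so.

(b) Consider the graph on $Q\times B$ with an edge from $(q,b)$ to
$(q',b')$ whenever the principal run from $q$ on $\tau$ ends in $q'$ and
$(b,b')$ is recorded for $q$ under (2). Mark the edge if $(b,b')$ is also
recorded under (3). The first component of $\type(\tau^\omega)$ is the
set of vertices from which a cycle with a marked edge is reachable. The
second component is found by iterating the data in (1). One backward step
using $\prof(\sigma)$ then gives $\type(\sigma\tau^\omega)$.

(c) By Ramsey's theorem, every infinite word can be factored as
$\sigma\tau_1\tau_2\cdots$ with non-empty factors such that all $\tau_i$
have the same profile. By (a) it has the same type as
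$\sigma\tau_1^\omega$. So we may guess $\sigma$ and $\tau$ letter by
letter, keeping only their profiles, and apply (b) and (S3).
\end{proof}

\subsection{Values}

Let $S\subseteq B$. If $\Phi$ is positive, say that a trace is
\emph{$S$-good} if $\cB$ accepts it from some state of $S$. If $\Phi$ is
negative, say that it is $S$-good if $\cB$ accepts it from no state of
$S$. Whether $\tr(q,\alpha)$ is $S$-good depends only on $q$, $S$ and
$T=\type(\alpha)$. We write $\chi(q,S,T)=1$ if it is, and $\chi(q,S,T)=0$
if it is not.

\begin{defi}
The discounted graph $G$ has as vertices all triples $(q,S,T)$ in which
$q\in Q_0$, $S\subseteq B$, and $T$ is a realizable type. The reward of
$(q,S,T)$, where $T=(Y,Z)$, is $\chi(q,S,T)$ if $q\in Z$, and $0$
otherwise. For all $q\in Q_0$, $S\subseteq B$, $a\in\Sigma$ and
realizable $T'$, put $S'=\Delta(S,(q,a))$. Then $G$ has an edge with
letter $a$
\[
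 \text{from }\ (q,S,\pre_a(T'))\ \text{ to }\ (\nxt(q,a),S',T'),
\]
and the function of this edge is
\[
 y\ \mapsto\ \sum_{p\in Q_1}\delta(q,a,p)\,\chi(p,S',T')\ +\ \gamma(q,a)\,y .
\]
\end{defi}

The constant term and the slope add up to at most $1$, and the slope is
positive, as a discounted graph requires.

\begin{lem}\label{lem:build}
A polynomial-space transducer can output $G$. A polynomial-space
transducer can also output its least solution $y^*$.
\end{lem}
\begin{proof}
Vertices and edges have names of polynomial length. Enumerate these
names, and use Lemma~\ref{lem:types}(c) to discard those with
unrealizable types. Rewards and edge functions are computed from the
names in polynomial time, with $D$ the product of the denominators in
$\delta$. The encoding length $m$ of $G$ is at most exponential, so
$\log^3m$ is polynomial. The second statement now follows from
Theorem~\ref{thm:graph} and (S2).
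\end{proof}

Say that a word $\alpha$ \emph{fits} the vertex $v=(q,S,T)$ if
$\type(\alpha)=T$. Every vertex is fitted by some word. If $\alpha$ fits
$v$, let $P(v,\alpha)$ be the probability that $\cA$, started in $q$ on
input $\alpha$, produces an $S$-good trace. We need three observations.
\begin{enumerate}[(P1)]
\item If $\pi$ is a walk from $u$ to $v$ whose letters spell $\sigma$,
  and $\alpha$ fits $v$, then $\sigma\alpha$ fits $u$ and
  $P(u,\sigma\alpha)=f_\pi(P(v,\alpha))$.
\item If $\alpha$ fits $v_0$, then there is an infinite walk
  $v_0e_0v_1e_1\cdots$ spelling $\alpha$ in which $\alpha[t{:}]$ fits
  $v_t$ for all $t$. We call it the \emph{canonical walk}.
\item If $\alpha$ fits $v$, then $P(v,\alpha)\geq r(v)$. Equality holds
  if every edge of the canonical walk has gain $1$.
\end{enumerate}
It suffices to check (P1) for one edge, which we do by conditioning on
the first transition of $\cA$. A trace beginning with $(q,a)$ is $S$-good
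exactly when its remainder is $S'$-good. If the transition leads to
$p\in Q_1$, the remainder is $\tr(p,\alpha)$, and it contributes
$\chi(p,S',T')$. Otherwise the transition leads to $\nxt(q,a)$, and the
contribution is $P(v,\alpha)$. For (P2), update $q$ and $S$ forwards
along $\alpha$, and take $\type(\alpha[t{:}])$ as the third component of
$v_t$. For (P3), note that all gains on the canonical walk are $1$
exactly when $q\in Z$. In that case the run is principal with probability
$1$, and $P(v,\alpha)=\chi(q,S,T)=r(v)$. In the other case $r(v)=0$.

\begin{lem}\label{lem:value}
For every vertex $v$, $\ y^*_v=\sup\{P(v,\alpha)\mid\alpha\text{ fits }v\}$.
Consequently
\[
 \val(\cA,\Phi)=\max\{y^*_{(q_s,B_0,T)}\mid T\text{ is realizable}\}.
\]
\end{lem}
\begin{proof}
By (P1) and (P3) the suprema form a solution, so they are at least $y^*$.

For the converse, let $\alpha$ fit $v_0$ and consider its canonical walk.
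Put $P_t=P(v_t,\alpha[t{:}])$. Let $\pi_t$ be the prefix of the walk with
$t$ edges, and let $\Gamma_t$ be its gain. We have $P_0=f_{\pi_t}(P_t)$
by (P1), and $y^*_{v_0}\geq f_{\pi_t}(y^*_{v_t})$. Therefore
\[
 P_0-y^*_{v_0}\ \leq\ \Gamma_t\,(P_t-y^*_{v_t})\qquad\text{for all }t.
\]
If infinitely many edges of the walk have gain less than $1$, then
$\Gamma_t\to0$, because $G$ has only finitely many edges. Since
$P_t-y^*_{v_t}\leq1$, this gives $P_0\leq y^*_{v_0}$. Otherwise (P3)
gives $P_t=r(v_t)\leq y^*_{v_t}$ for large $t$, with the same conclusion.

The formula for the value follows because
$\Pr_\Phi(\alpha)=P((q_s,B_0,\type(\alpha)),\alpha)$.
\end{proof}

For non-strict cutpoints we must also know whether the supremum is
attained. An infinite tight walk does not by itself show this. Its types
are consistent from each step to the next, but they may promise visits to
$B_f$ that never happen. The next lemma adds the missing condition. Call
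$\alpha$ \emph{optimal for $v$} if it fits $v$ and $P(v,\alpha)=y^*_v$.

\begin{lem}\label{lem:attain}
Some word is optimal for $v$ if and only if a tight walk leads from $v$
to a vertex $w$ that satisfies one of the following.
\begin{enumerate}[(a)]
\item $y^*_w=r(w)$.
\item There is a tight closed walk at $w$, of gain less than $1$, that
  spells a word $\tau$ such that $\tau^\omega$ fits $w$.
\end{enumerate}
\end{lem}
\begin{proof}
$(\Leftarrow)$ By (P1), it suffices to find a word that is optimal for
$w$ and prepend the letters of the tight walk. In case (a), every word
that fits $w$ is optimal, by (P3) and Lemma~\ref{lem:value}. In case (b),
let $\kappa$ be the closed walk. By (P1), $P(w,\tau^\omega)$ is a fixed
point of $f_\kappa$. By tightness, so is $y^*_w$. A line of slope less
than $1$ has only one fixed point, so $\tau^\omega$ is optimal for $w$.

$(\Rightarrow)$ Let $\alpha$ be optimal for $v=v_0$, and define its
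canonical walk and the numbers $P_t$ as before. If $P_t=y^*_{v_t}$, then
\[
 y^*_{v_t}=P_t=f_{e_t}(P_{t+1})\leq f_{e_t}(y^*_{v_{t+1}})\leq y^*_{v_t}.
\]
Hence $e_t$ is tight, and $P_{t+1}=y^*_{v_{t+1}}$ because $f_{e_t}$ is
strictly increasing. By induction the whole walk is tight, and
$P_t=y^*_{v_t}$ for all $t$.

If the gains are $1$ from some position $t$ on, then $y^*_{v_t}=r(v_t)$
by (P3), and (a) holds for $w=v_t$. Otherwise, color each pair $i<j$ with
$(v_i,\prof(\alpha[i{:}j]))$. Ramsey's theorem gives positions
$i_1<i_2<\cdots$ such that all $v_{i_k}$ equal one vertex $w$, and all
factors $\alpha[i_k{:}i_{k+1}]$ have the same profile. Infinitely many
edges have gain less than $1$, so we can choose $k$ such that the closed
walk from position $i_k$ to position $i_{k+1}$ has gain less than $1$.
Put $\tau=\alpha[i_k{:}i_{k+1}]$. By Lemma~\ref{lem:types}(a),
$\tau^\omega$ has the same type as $\alpha[i_k{:}]$, which fits $w$. Thus
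(b) holds.
\end{proof}

\begin{thm}\label{thm:value}
Given a 1-HPA $\cA$ and an automaton specification $\Phi$, the value
$\val(\cA,\Phi)$ is rational and can be output by a polynomial-space
transducer. It is decidable in polynomial space whether some word attains
it.
\end{thm}
\begin{proof}
By Lemma~\ref{lem:build}, the vector $y^*$ is available symbol by symbol
in polynomial space. Its encoding has at most exponential length. By
(S1) and (S2) we can therefore, in polynomial space, compare two entries
of $y^*$, compare an entry with a given rational, and test whether an
edge is tight. The first assertion now follows from
Lemma~\ref{lem:value}.

The value is attained exactly when some word is optimal for a vertex
$v=(q_s,B_0,T)$ with $y^*_v=\val(\cA,\Phi)$. We guess such a vertex, and
then guess the walks of Lemma~\ref{lem:attain} one edge at a time,
testing each edge for tightness. In case (a) we compare $y^*_w$ with
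$r(w)$. In case (b) we store $w$, the current vertex, the profile of the
letters read since the closed walk began, and one bit that says whether
an edge of gain less than $1$ has been used. At the end of the closed
walk, Lemma~\ref{lem:types}(b) decides whether $\tau^\omega$ fits $w$.
All of this takes polynomial space, and (S3) removes the nondeterminism.
\end{proof}

\subsection{Decision problems}

\begin{thm}\label{thm:main}
The four cutpoint problems for 1-HPAs are $\pspace$-complete on finite
words. They are also $\pspace$-complete on infinite words with B\"uchi,
parity, Rabin, Streett or Muller acceptance, and with automaton
specifications. The conclusions of Theorem~\ref{thm:value} hold in each
of these cases.
\end{thm}
\begin{proof}
{\bf (Upper bounds.)} Consider first an automaton specification; this
covers all the listed conditions on infinite words. The language
$\cL_{>x}(\cA,\Phi)$ is non-empty exactly when $\val(\cA,\Phi)>x$. The
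language $\cL_{\geq x}(\cA,\Phi)$ is non-empty exactly when
$\val(\cA,\Phi)>x$, or $\val(\cA,\Phi)=x$ and the value is attained. By
Theorem~\ref{thm:value}, (S1) and (S2), both conditions can be tested in
polynomial space. Universality reduces to emptiness by~\eqref{eq:dual}.

For finite words with final states $F$, add a letter $\#$ on which every
state loops with probability $1$. Let $\Phi$ say that $\#$ occurs, and
that the state at its first occurrence belongs to $F$. This is a
specification with three states. For $\sigma\in\Sigma^*$ and any infinite
word $\beta$ we have $\Pr_\Phi(\sigma\#\beta)=\Pr_F(\sigma)$, while words
without $\#$ have probability $0$. Hence the value and its attainment are
preserved. So is emptiness of $\cL_{\rhd x}$; in the case of
$\cL_{\geq0}$ both languages are non-empty. Universality on finite words
is handled by first replacing $F$ with $Q\setminus F$.

\smallskip\noindent{\bf (Lower bounds.)} Hardness was shown
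in~\cite{CSVB15}. We give a short argument that covers all four problems.
It is $\pspace$-complete to decide whether $k$ given deterministic finite
automata accept a common word~\cite{Koz77}. Put these automata on level
$1$, and let $F$ be the union of their sets of final states. From a new
non-final state $q_s$, on any letter, move to each of their initial
states with probability $1/k$. If there is a common word, some input has
probability $1$. If not, every input has probability at most $1-1/k$.
This proves hardness of both emptiness problems. Replacing $F$ with
$Q\setminus F$ proves hardness of both universality problems.

For infinite words, add two absorbing states $\mathit{yes}$ and
$\mathit{no}$ on level $1$, and a letter $\#$ that sends the states of
$F$ to $\mathit{yes}$ and the other old states to $\mathit{no}$. The
B\"uchi set $\{\mathit{yes}\}$ gives the same gap as before. The B\"uchi
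set of all other states accepts exactly the remaining runs. Both
conditions are easily expressed in each of the other formats.
\end{proof}

\section{Temporal specifications}\label{sec:ltl}

We finally consider specifications given by an LTL formula $\varphi$,
interpreted on traces, whose atomic propositions are the states and
letters of the automaton. We use the operators $\X$ (next), $\U$ (until),
$\F$ (eventually) and $\G$ (always). In the lower bound, the random
moment of failure marks one position of the input, and the formula
compares this position with an earlier one. Comparing binary addresses in
this way is a standard device in $\expspace$-hardness proofs for temporal
logics; see, for example,~\cite{LMS02}. The additional point here is that
an error at \emph{any} position, however late, must push the probability
below the cutpoint.

\begin{thm}\label{thm:ltl}
The four cutpoint problems for 1-HPAs with LTL specifications are
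$\expspace$-complete. They are $\expspace$-hard already for cutpoint
$\frac12$ and automata with three states.
\end{thm}
\begin{proof}
{\bf (Upper bounds.)} A formula can be translated in exponential time
into an equivalent nondeterministic B\"uchi automaton~\cite{VW94}. Apply
Theorem~\ref{thm:main} to the result.

\smallskip\noindent{\bf (Lower bounds.)} We reduce from the following
$\expspace$-complete tiling problem~\cite{vEB97}. An instance consists of
a finite set $\Theta$ of tiles, relations
$\mathit{Hor},\mathit{Ver}\subseteq\Theta^2$, tiles $\theta_0$ and
$\theta_f$, and a number $n\geq1$ in unary. The question is whether some
rectangle with $2^n$ columns can be tiled so that the first cell holds
$\theta_0$, the last cell holds $\theta_f$, horizontally adjacent pairs
lie in $\mathit{Hor}$, and vertically adjacent pairs lie in
$\mathit{Ver}$.

The alphabet is $\Theta\cup\{0,1,\$\}$. A rectangle is encoded row by
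row, each cell as its tile followed by the $n$ bits of its column number.
The encoding is followed by $\$^\omega$. There is a formula
$\mathit{shape}$ of polynomial size, mentioning only letters, that holds
exactly for the encodings of rectangles that satisfy all requirements
except possibly the vertical ones. Indeed, the format of a cell, the
increment of the column number modulo $2^n$, the horizontal constraint
and the conditions on the first and last cells each involve only $O(n)$
consecutive positions. It remains to add that $\$$ eventually occurs and
persists.

The automaton has the initial state $q$ on level $0$, and states $p$ and
$d$ on level $1$. On every letter, $q$ moves to $q$ with probability
$\frac12$, and to each of $p$ and $d$ with probability $\frac14$. Both
$p$ and $d$ move to $d$. Thus a run visits $p$ at most once. It is in $q$
at position $t$ with probability $2^{-t}$, and it is in $p$ at position
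$t\geq1$ with probability $2^{-t-1}$.

Define
\begin{align*}
 \mathit{tile}&=\textstyle\bigvee_{\theta\in\Theta}\theta,\qquad\qquad
 \mathit{row}=\mathit{tile}\wedge\bigwedge_{i=1}^n\X^i0,\\
 \mathit{samecol}&=\textstyle\mathit{tile}\wedge\F(p\wedge\mathit{tile})\wedge
   \bigwedge_{i=1}^n\bigl(\X^i1\leftrightarrow\F(p\wedge\X^i1)\bigr),\\
 \mathit{nextrow}&=\X\Bigl(\neg\mathit{row}\U\bigl(\mathit{row}\wedge
   (p\vee\X(\neg\mathit{row}\U(p\wedge\neg\mathit{row})))\bigr)\Bigr),\\
 \psi&=\textstyle\G\Bigl(\mathit{samecol}\wedge\mathit{nextrow}\rightarrow
   \bigvee_{(\theta,\theta')\in\mathit{Ver}}(\theta\wedge\F(p\wedge\theta'))\Bigr),\\
 \varphi&=\mathit{shape}\wedge\bigl(\F(q\wedge\$)\vee(\F p\wedge\psi)\bigr).
\end{align*}

\noindent{\bf Claim:} If $\alpha$ encodes a correct tiling, then
$\Pr_\varphi(\alpha)>\frac12$. Otherwise $\Pr_\varphi(\alpha)<\frac12$.

\smallskip\noindent{\bf Proof of the claim:}
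If $\alpha$ violates $\mathit{shape}$, the probability is $0$. Otherwise,
let $h$ be the position of the first $\$$. Call a position \emph{bad} if
it holds the tile of a cell outside the first row, and this cell and the
cell in the same column of the previous row violate $\mathit{Ver}$. Every
bad position $t$ satisfies $1\leq t<h$, and the tiling is correct exactly
when no position is bad.

Consider a run that visits $p$ at position $t$. The formula
$\mathit{samecol}\wedge\mathit{nextrow}$ holds at a position exactly when
both that position and $t$ hold tiles, the two cells have the same column
number, and the cell of $t$ lies in the next row. So the run satisfies
$\psi$ exactly when $t$ is not bad.

It follows that the runs satisfying $\varphi$ fall into two disjoint
classes: those still in $q$ at position $h$, and those that visit $p$ at
a position $t\leq h$ that is not bad. Hence
\[
 {\textstyle\Pr_\varphi}(\alpha)
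 =2^{-h}+\sum_{t=1}^{h}2^{-t-1}-\sum_{t\text{ bad}}2^{-t-1}
 =\frac12+2^{-h-1}-\sum_{t\text{ bad}}2^{-t-1}.
\]
A single bad position subtracts at least $2^{-h}$. This proves the claim.

\smallskip
So each of $\cL_{>1/2}(\cA,\varphi)$ and $\cL_{\geq1/2}(\cA,\varphi)$ is
non-empty exactly when a tiling exists. By~\eqref{eq:dual}, the formula
$\neg\varphi$ gives hardness of the two universality problems. Since
$\expspace$ is closed under complement, the theorem follows.
\end{proof}

\section{Conclusions}\label{sec:conc}

We have determined the complexity of the cutpoint problems for one-level
hierarchical probabilistic automata. They are $\pspace$-complete under
the usual acceptance conditions and for specifications given by
nondeterministic B\"uchi automata, and $\expspace$-complete for LTL.
Exact values can be computed within the same space bounds.

Our algorithm saves space by recomputation, and we do not claim that it
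is faster than the exponential-time algorithms of~\cite{CSVB15,CSV17}. It
also uses only the extreme acceptance probabilities. It therefore does
not decide whether a cutpoint lying strictly between them is isolated,
that is, whether all acceptance probabilities are bounded away from it.
We leave that question for 1-HPAs open.

\end{document}
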